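\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper, total={6.7in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\load}{load}

\newtheorem{thm}{Theorem}[section]
\newtheorem{quest}[thm]{Question}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}

\title{Universal posets below the exponent one third}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for all sufficiently large $n$, some poset with at most $2^{0.315n}$ elements contains every $n$-element poset as an induced subposet. The best previous bound, due to Balogh, Garcia and Sales, was $2^{(1+o(1))n/2}$, and counting gives a lower bound of $2^{(1+o(1))n/4}$. We also show that this lower bound is attained for three-layered posets, which answers a question of the same authors.

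The proofs rest on a criterion for a labeling scheme to survive transitive closure. We combine it with the Regularity Lemma and a cyclic form of the Greene--Kleitman theorem.
\end{abstract}

\section{Introduction}

An \emph{order embedding} of a poset $P$ into a poset $Q$ is an injection $\psi:P\to Q$ such that $\psi(x)\le_Q\psi(y)$ holds exactly when $x\le_P y$. When there is one, we say that $Q$ \emph{contains} $P$. A poset that contains all members of a family $\cP$ is \emph{universal} for $\cP$.

The corresponding notion for graphs is well understood. Moon~\cite{Moon} found a graph on $O(n2^{n/2})$ vertices that has every $n$-vertex graph as an induced subgraph, and Alon~\cite{Alon} showed that the least possible number of vertices is $(1+o(1))2^{(n-1)/2}$. Bonamy, Esperet, Groenland and Scott~\cite{BEGS} determined the exponent for every hereditary class with $2^{\Omega(n^2)}$ graphs on $n$ vertices. Much less is known when the host must itself be a poset. Write $\cP_n$ for the family of $n$-element posets and $f(n)$ for the least size of a poset that is universal for $\cP_n$. The following question is due to Hamkins~\cite{Hamkins}.

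\begin{quest}
How fast does $f(n)$ grow?
\end{quest}

The Boolean lattice shows that $f(n)\le 2^n$. In the other direction, there are $2^{\lfloor n^2/4\rfloor}$ posets on $[n]$ in which every strict relation goes from one of the first $\lfloor n/2\rfloor$ elements to one of the others. Each of them can be recovered from an embedding into $Q$. Hence any $Q$ that contains them all satisfies
\begin{equation}\label{eq:lower}
|Q|^n\ge 2^{\lfloor n^2/4\rfloor},
\end{equation}
and so $f(n)\ge 2^{(1+o(1))n/4}$. Counting cannot give a larger exponent, since Kleitman and Rothschild~\cite{KR} proved that $|\cP_n|=2^{(1+o(1))n^2/4}$. Moreover, the elements of any $n$-element poset can be given labels of $(1+o(1))n/4$ bits from which all comparisons can be read~\cite{BEGS}. This does not give a universal poset, because the resulting relation on the set of all labels need not be transitive.

Bastide, Groenland and Nenadov~\cite{BGN} were the first to lower the exponent in the upper bound, proving $f(n)\le 2^{2n/3+O(\sqrt n)}$. Balogh, Garcia and Sales~\cite{BGS} then obtained $f(n)\le 2^{(1+o(1))n/2}$ and suggested that the truth is $2^{(1+o(1))n/4}$. Our main result closes almost three quarters of the remaining gap in the exponent.

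\begin{thm}\label{thm:main}
For every sufficiently large $n$ there is a poset $Q_n$, universal for $\cP_n$, with
\begin{align*}
|Q_n|\le 2^{0.315n}.
\end{align*}
\end{thm}

We do not prove that $1/4$ is the correct exponent for $f(n)$. We do prove it in the case proposed in~\cite{BGS} as the next one to settle. A poset is \emph{three-layered} if it is a union of disjoint antichains $L_0,L_1,L_2$, possibly empty, such that $x\in L_i$, $y\in L_j$ and $x<y$ imply $i<j$. Equivalently, it has no chain with four elements.

\begin{thm}\label{thm:three}
The smallest poset that contains every three-layered poset with $n$ elements has size $2^{(1+o(1))n/4}$.
\end{thm}

Almost all posets on $[n]$ are three-layered~\cite{KR}, so a single poset of size $2^{(1+o(1))n/4}$ contains almost all of them.

We borrow two ideas from the earlier work. As in~\cite{BEGS,BGS}, the regularity lemma confines nearly all the information in a poset to the edges of a triangle-free graph. As in~\cite{BGN}, we store relations to a chain by a single threshold. The new difficulty is that we want to split the edges of this graph evenly between their endpoints, as optimal adjacency schemes do. Labels taken from different posets may then line up and force, by transitivity, a comparison that should not hold. We give a simple condition which rules this out. For three-layered posets the condition costs nothing. For general posets we meet it by using a min--max theorem: the elements that obstruct the splitting can be covered by cyclic sequences of chains, and the savings along these chains pay for much of the extra information that must be stored.

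\medskip
\noindent\textbf{Organization and notation.}
Section~\ref{sec:construction} describes the construction and the condition under which it works. Section~\ref{sec:regularity} collects what we need from the regularity lemma, and Section~\ref{sec:cycles} proves the min--max statement and the compression lemma that goes with it. Both theorems are proved in Section~\ref{sec:proof}.

Logarithms are to base $2$, and $\one_S$ is the indicator function of $S$. For elements $x,y$ of a poset $P$, we put
\begin{align*}
\kappa(x,y)=\kappa_P(x,y)=
\begin{cases}
0 & \text{if } x\le_P y,\\
1 & \text{if $x$ and $y$ are incomparable},\\
2 & \text{if } y<_P x.
\end{cases}
\end{align*}
Then $\kappa(x,y)+\kappa(y,x)=2$ for $x\ne y$, and
\begin{equation}\label{eq:triangle}
\kappa(x,z)\le\kappa(x,y)+\kappa(y,z)
\end{equation}
for all $x,y,z$. Indeed, if the right-hand side is $0$, then $x\le z$. If it is $1$, then $z<x$ is impossible, as it would make $y$ comparable with both $x$ and $z$.

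\section{A poset construction}\label{sec:construction}

Let $\cP$ be a family of posets on the common ground set $[n]$, and let $H$ be a digraph on $[n]$ without loops. We say that $x$ \emph{ignores} $y$ if $H$ has an edge from $x$ to $y$. For $P\in\cP$, the \emph{label} of $x$ in $P$ is
\begin{align*}
L_P(x)=\Big(x,\ |\{y:y\le_P x\}|,\ \big(\kappa_P(x,y):\ x\text{ does not ignore }y\big)\Big).
\end{align*}
We call its first coordinate the \emph{name} of the label. Thus a label records how its name compares with every element that it does not ignore.

Let $Q=Q(\cP,H)$ be the set of all labels $L_P(x)$ with $P\in\cP$ and $x\in[n]$. Write $\ell\to\ell'$ if there are $P\in\cP$ and $x<_P y$ with $\ell=L_P(x)$ and $\ell'=L_P(y)$. Let $\le_Q$ be the reflexive and transitive closure of $\to$. The second coordinate increases strictly along $\to$, so $\le_Q$ is a partial order.

Taking the closure may create unwanted comparisons, and the next definition describes how. A \emph{false chain} of $\cP$ is a sequence $(x_0,\dots,x_m)$ in $[n]$, with $m\ge1$, for which there are $P_0,P_1,\dots,P_m\in\cP$ such that
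\begin{align*}
x_{i-1}<_{P_i}x_i\quad\text{for all }i\in[m],\qquad\text{but}\qquad x_0\not\le_{P_0}x_m.
\end{align*}
The digraph $H$ is \emph{safe} for $\cP$ if every false chain has a term that is ignored by none of its terms.

\begin{prop}\label{prop:safe}
If $H$ is safe for $\cP$, then $Q(\cP,H)$ is universal for $\cP$.
\end{prop}

\begin{proof}
Fix $P\in\cP$. The map $x\mapsto L_P(x)$ is injective, and $x\le_P y$ implies $L_P(x)\le_Q L_P(y)$. Suppose for a contradiction that $x\not\le_P y$ and yet
\begin{align*}
L_P(x)=\ell_0\to\ell_1\to\dots\to\ell_m=L_P(y).
\end{align*}
Let $x_i$ be the name of $\ell_i$, and let $P_i$ be a poset witnessing $\ell_{i-1}\to\ell_i$. Then $(x_0,\dots,x_m)$ is a false chain, so it has a term $v=x_j$ that no $x_i$ ignores. Each $\ell_i$ therefore records a relation between $x_i$ and $v$. This relation holds in every member of $\cP$ in which $x_i$ has the label $\ell_i$.

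The label $\ell_j$ records $v\le x_j$. If $\ell_{i-1}$ records $v\le x_{i-1}$, then $v\le_{P_i}x_{i-1}<_{P_i}x_i$, so $\ell_i$ records $v\le x_i$. By induction $\ell_m$ records $v\le y$, and hence $v\le_P y$. The same induction, run from $j$ down to $0$, gives $x\le_P v$. Thus $x\le_P y$, a contradiction.
\end{proof}

The labels of~\cite{BGS} correspond to the safe digraph in which an auxiliary set ignores its complement. Proposition~\ref{prop:safe} lets us use digraphs with many directed cycles, as long as no such cycle fits inside a false chain.

\section{Regularity Lemma}\label{sec:regularity}

For disjoint non-empty vertex sets $X,Y$ of a graph, let $d(X,Y)=e(X,Y)/(|X||Y|)$. The pair $(X,Y)$ is \emph{$\eps$-regular} if $|d(X',Y')-d(X,Y)|<\eps$ whenever $X'\subseteq X$ and $Y'\subseteq Y$ satisfy $|X'|\ge\eps|X|$ and $|Y'|\ge\eps|Y|$. We need Szemer\'edi's lemma~\cite{Szemeredi} with a prescribed initial partition; this form is also stated in~\cite[Theorem~3.1]{BGS}.

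\begin{thm}[Regularity lemma]\label{thm:regularity}
Given $\eps>0$ and $r\in\mathbb N$, there is $M\ge r$ with the following property. If a graph has $n\ge M$ vertices, partitioned into sets $W_1,\dots,W_r$, then its vertices can also be partitioned into $V_0,V_1,\dots,V_t$, where $t\le M$, so that $|V_0|\le\eps n$, the sets $V_1,\dots,V_t$ have equal size and each lies inside some $W_j$, and at most $\eps t^2$ of the pairs $(V_i,V_j)$ with $1\le i<j\le t$ fail to be $\eps$-regular.
\end{thm}

The next lemma repackages the structure used in~\cite{BEGS,BGS}. We include the proof, in which triangle-freeness comes directly from transitivity.

\begin{lemma}\label{lem:structure}
For every $\gamma\in(0,1)$ there is $M$ such that every poset $P$ with $n\ge M$ elements admits a partition $P=V_0\cup\dots\cup V_t$ with $t\le M$, a triangle-free graph $R$ on $[t]$, and a function $\chi:[t]^2\to\{0,1,2\}$ with the following properties.
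\begin{enumerate}[label=\textup{(R\arabic*)},itemsep=0pt]
\item\label{R:small} $|V_0|\le\gamma n$.
\item\label{R:order} If $ij\in E(R)$ and $i<j$, then no element of $V_j$ is below an element of $V_i$.
\item\label{R:default} For each $i\in[t]$ and $x\in V_i$, there are at most $\gamma n$ elements $y\ne x$ such that $y\in V_j$ for some $j\in[t]$ with $ij\notin E(R)$ and $\kappa(x,y)\ne\chi(i,j)$. Here $j=i$ is allowed.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eps=\gamma^2/8$ and $r=\lceil1/\eps\rceil$. Cut a linear extension of $P$ into consecutive blocks $W_1,\dots,W_r$ of size at most $\lceil n/r\rceil\le2\eps n$. Apply Theorem~\ref{thm:regularity} to the comparability graph of $P$, and number $V_1,\dots,V_t$ in the order of the blocks that contain them.

Put $ij\in E(R)$ if $V_i$ and $V_j$ lie in different blocks and form an $\eps$-regular pair of density in $[3\eps,1-3\eps]$. Then \ref{R:order} holds. Suppose that $i<j<l$ span a triangle in $R$. By regularity, at least $(1-\eps)|V_i|$ elements $x\in V_i$ lie below at least $2\eps|V_j|$ elements of $V_j$. For each such $x$, regularity of $(V_j,V_l)$ shows that at least $(1-\eps)|V_l|$ elements of $V_l$ lie above one of those elements, and hence above $x$. Therefore $d(V_i,V_l)\ge(1-\eps)^2>1-3\eps$, a contradiction.

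If $i<j$, the sets $V_i,V_j$ lie in different blocks, and $d(V_i,V_j)>1-3\eps$, put $\chi(i,j)=0$ and $\chi(j,i)=2$. All other values of $\chi$ are $1$. Call an ordered pair $(x,y)$ \emph{bad} if it is of the kind counted in \ref{R:default}. At most $2\eps n^2$ bad pairs lie within a block, at most $2\eps n^2$ come from irregular pairs, and at most $3\eps n^2$ come from the remaining non-edges of $R$. So at most $7\eps n/\gamma$ elements $x$ are the first member of more than $\gamma n$ bad pairs. Moving them to $V_0$ gives \ref{R:default} and leaves $|V_0|\le8\eps n/\gamma=\gamma n$.
\end{proof}

Given such a partition, the \emph{grey graph} $G$ has vertex set $P\setminus V_0$ and joins all of $V_i$ to all of $V_j$ whenever $ij\in E(R)$. It is triangle-free. From now on, $N(u)$ and $\deg(u)$ refer to $G$. For $u\in V_i$ and $y\in N(u)\cap V_j$, let $a_u(y)=0$ if $j>i$ and $a_u(y)=1$ if $j<i$. By \ref{R:order},
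\begin{equation}\label{eq:onebit}
\kappa(u,y)-a_u(y)\in\{0,1\}\qquad\text{for all }y\in N(u).
\end{equation}

\section{Cycles and potentials}\label{sec:cycles}

We want a large set that meets every false chain in few terms. Such a set will come with the following certificate. For a positive integer $k$, a \emph{$k$-potential} for a set $S\subseteq P$ is a function $s:P\to\{0,1,\dots,2k\}$ such that
\begin{equation}\label{eq:potential}
s(x)+\one_S(x)\le s(y)+k\kappa_P(x,y)\qquad\text{for all distinct }x,y\in P.
\end{equation}

\begin{lemma}\label{lem:short}
Let $\cP$ be a family of posets on $[n]$. If the same function $s$ is a $k$-potential for the same set $S$ in every member of $\cP$, then every false chain of $\cP$ has at most $k$ terms in $S$.
\end{lemma}

\begin{proof}
Let $(x_0,\dots,x_m)$ be a false chain, witnessed by $P_0,\dots,P_m$. For $i\in[m]$, inequality~\eqref{eq:potential} in $P_i$ gives $s(x_{i-1})+\one_S(x_{i-1})\le s(x_i)$. Since $x_0\not\le_{P_0}x_m$, we have $x_m\ne x_0$ and $\kappa_{P_0}(x_m,x_0)\le1$. So $s(x_m)+\one_S(x_m)\le s(x_0)+k$. Adding these inequalities proves the lemma.
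\end{proof}

A \emph{cycle} in $P$ is any sequence $C=(x_1,\dots,x_m)$ of $m\ge2$ distinct elements, with indices read modulo $m$. Its \emph{winding number} is
\begin{align*}
w(C)=\sum_{i=1}^m\kappa(x_i,x_{i+1}).
\end{align*}
By~\eqref{eq:triangle}, $w(C)\ge2$. A cycle whose winding number is small compared with its length consists of long chains. Closely related objects, called forcing cycles, appear in the study of weak discrepancy; see Gimbel and Trenk~\cite{GT}.

The next lemma says that the only obstruction to finding a large set with a $k$-potential is a packing of such cycles. It is a cyclic analogue of the Greene--Kleitman theorem~\cite{GK}. Min--max theorems of this kind are due to Cameron and Edmonds~\cite{CE}, Bessy and Thomass\'e~\cite{BT}, and Seb\H{o}~\cite{Sebo}, and the proof is in the spirit of Frank~\cite{Frank}. We derive the version we need from Egerv\'ary's theorem (see~\cite[Chapter~17]{Schrijver}): if $\omega$ is a square integer matrix and the permutation $\pi$ minimizes $\sum_x\omega(x,\pi(x))$, then there are integer vectors $e,s$ with
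\begin{equation}\label{eq:egervary}
e(x)-s(y)\le\omega(x,y)\quad\text{for all }x,y,\qquad\text{with equality when }y=\pi(x).
\end{equation}

\begin{lemma}\label{lem:duality}
Let $k\ge1$ and $K\ge2$ be integers, let $P$ be an $n$-element poset, and let $A\subseteq P$. There are a set $S\subseteq A$ with a $k$-potential, and a partition of $A$ into a set $U\subseteq S$ and a family $\mathcal C$ of cycles of length at most $2K$, such that
\begin{align*}
|U|+k\sum_{C\in\mathcal C}w(C)\le|S|+\frac{2kn}{K}.
\end{align*}
\end{lemma}

\begin{proof}
Put $\omega(x,y)=k\kappa(x,y)$ for $x\ne y$, and $\omega(x,x)=\one_A(x)$. Then
\begin{equation}\label{eq:shortcut}
\omega(y,z)\le\omega(y,x)+\omega(x,z)\qquad\text{whenever }x\notin\{y,z\}.
\end{equation}
For $y\ne z$ this is~\eqref{eq:triangle}, and for $y=z$ the right-hand side is $2k$.

Among the permutations $\pi$ of $P$ that minimize $\sum_x\omega(x,\pi(x))$, choose one with the most fixed points. It fixes every $x\notin A$. Otherwise we could skip $x$ in its cycle and make it a fixed point, which by~\eqref{eq:shortcut} does not increase the sum. Let $U$ be the set of fixed points in $A$, and let $\mathcal C_0$ be the family of non-trivial cycles of $\pi$.

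Take $e,s$ as in~\eqref{eq:egervary}. Then $e(x)-s(x)\le\one_A(x)$ for all $x$, with equality at fixed points. If $x$ is not fixed, let $y=\pi^{-1}(x)$ and $z=\pi(x)$. By~\eqref{eq:egervary} and~\eqref{eq:shortcut},
\begin{align*}
e(x)-s(x)=\omega(y,x)+\omega(x,z)-\big(e(y)-s(z)\big)\ge0.
\end{align*}
Hence $e-s=\one_S$ for a set $S$ with $U\subseteq S\subseteq A$, and~\eqref{eq:egervary} yields~\eqref{eq:potential}. In particular, any two values of $s$ differ by at most $2k$. After adding a constant, $s$ is a $k$-potential for $S$. Moreover,
\begin{align*}
|S|=\sum_x\big(e(x)-s(\pi(x))\big)=\sum_x\omega(x,\pi(x))=|U|+k\sum_{C\in\mathcal C_0}w(C).
\end{align*}
Finally, cut each cycle of length more than $2K$ into intervals with lengths between $K$ and $2K$, and regard each interval as a cycle. There are at most $n/K$ intervals, and closing each one adds at most $2$ to the total winding number.
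\end{proof}

By~\eqref{eq:onebit}, each neighbor of $u$ costs $u$ at most one bit. We now show that the neighbors on a cycle $C$ can be described by only $w(C)$ thresholds.

\begin{lemma}\label{lem:groups}
Let $C=(x_1,\dots,x_m)$ be a cycle in $P$, and let $u\in P$. Suppose that $Y\subseteq C$ and $a:Y\to\{0,1\}$ satisfy $\kappa(u,y)-a(y)\in\{0,1\}$ for all $y\in Y$. Then $Y$ can be partitioned into $w(C)$ linearly ordered sets, possibly empty, along each of which $\kappa(u,y)-a(y)$ is non-increasing. The partition and the orders depend only on the positions of $Y$ in $C$, the values of $a$, and the numbers $\kappa(x_i,x_{i+1})$.
\end{lemma}

\begin{proof}
Extend $x_i$ periodically to all $i\in\mathbb Z$. Define $h_i$ by $h_0=0$ and $h_{i+1}=h_i+\kappa(x_i,x_{i+1})$, so that $h_{i+m}=h_i+w(C)$. By~\eqref{eq:triangle}, $\kappa(u,x_i)-h_i$ is non-increasing in $i$. For $1\le g\le w(C)$, let
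\begin{align*}
Z_g=\{i\in\mathbb Z:\ x_i\in Y\text{ and }h_i-a(x_i)=g\}.
\end{align*}
Each $y\in Y$ equals $x_i$ for exactly one $i\in\bigcup_g Z_g$. For $i\in Z_g$ we have
\begin{align*}
\kappa(u,x_i)-a(x_i)=\kappa(u,x_i)-h_i+g.
\end{align*}
So the sets $\{x_i:i\in Z_g\}$, ordered by the index $i$, are as required.
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:three}}\label{sec:proof}

We first set up a scheme common to both proofs. Fix $\eta>0$, and put $K=10^5$ and $\xi=10/K=10^{-4}$. Choose $\gamma\in(0,1)$ so small that
\begin{equation}\label{eq:gamma}
3^{\gamma n}\sum_{i\le\gamma n}\binom ni2^i\le2^{\eta n/2}
\end{equation}
for large $n$. Throughout, $n$ is large, and implicit constants depend only on $\eta$.

A \emph{preparation} of an $n$-element poset $P$ consists of the following data:
\begin{enumerate}[label=(P\arabic*),itemsep=0pt]
\item a partition $V_0,\dots,V_t$, a graph $R$ and a function $\chi$ as in Lemma~\ref{lem:structure};
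\item an integer $k\in\{1,3,5\}$, sets $S\subseteq A\subseteq P\setminus V_0$, and a $k$-potential $s$ for $S$;
\item a partition of $P$ into \emph{pieces}, each of which is a singleton or a cycle of length at most $2K$ contained in $A$.
\end{enumerate}
We always write
\begin{align*}
J=A\setminus S\qquad\text{and}\qquad F=P\setminus(V_0\cup J).
\end{align*}
The elements of $J$ will be ignored by nobody outside $V_0$. The grey edges inside $F$ will be shared between their endpoints.

The \emph{signature} of a piece $(x_1,\dots,x_m)$ lists, for each $i\in[m]$, the index of the part containing $x_i$ and the values $\one_A(x_i)$, $\one_S(x_i)$, $s(x_i)$ and $\kappa(x_i,x_{i+1})$, with indices modulo $m$. There are $O(1)$ signatures. The \emph{template} $X$ of the preparation consists of $k,t,R,\chi$ and the number $n_\sigma$ of pieces of each signature $\sigma$. There are $n^{O(1)}$ templates.

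Suppose that a preparation has been chosen for every poset in the family under consideration. We identify each poset with a poset on $[n]$ by listing its pieces one after another, sorted by signature in a fixed order. Let $\cP_X$ be the family of posets on $[n]$ that arise with template $X$. All members of $\cP_X$ have the same parts $V_i$, grey graph $G$, sets $A,S,J,F$, potential $s$ and pieces, and the same values of $\kappa$ along each cycle. In particular, Lemma~\ref{lem:short} applies to $\cP_X$. Fix $X$ from now on. To the $j$th piece of signature $\sigma$, and to each of its elements $x$, we assign the \emph{angle} $\theta(x)=j/n_\sigma\in\mathbb R/\mathbb Z$.

For $u\notin V_0$ we partition $N(u)$ into \emph{groups}, which may be empty. Each cycle $C$ among the pieces yields $w(C)$ groups, by Lemma~\ref{lem:groups} with $Y=C\cap N(u)$ and $a=a_u$. Each singleton piece $\{y\}$ outside $V_0$ yields the one group $\{y\}\cap N(u)$. The groups depend only on $X$ and $u$, and pieces of the same signature are split in the same way. Summing over the groups $\Gamma$ of $u$, define
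\begin{align*}
p(u)=\sum_\Gamma\log\big(1+|\Gamma\cap J|\big)\qquad\text{and}\qquad q(u)=\sum_\Gamma\log\big(1+|\Gamma|\big).
\end{align*}
These bound the number of bits that $u$ needs for its neighbors in $J$ and for all its neighbors, respectively. Clearly
\begin{equation}\label{eq:pq}
p(u)\le|N(u)\cap J|\qquad\text{and}\qquad p(u)\le q(u)\le\deg(u).
\end{equation}

We next define the digraph $H=H_X$. For each $u\in F$ we shall choose an arc $I(u)\subseteq\mathbb R/\mathbb Z$ of some length $\tau(u)\in[0,1]$, depending only on $X$ and $u$. For $u\in J$ we put $I(u)=\mathbb R/\mathbb Z$ and $\tau(u)=1$. The edges of $H$ are as follows.
\begin{enumerate}[label=(H\arabic*),itemsep=0pt]
\item An element of $V_0$ ignores exactly the elements outside $V_0$.
\item An element $u\notin V_0$ ignores exactly those $y\in N(u)\cap F$ with $\theta(y)\in I(u)$.
\end{enumerate}
The \emph{load} of $u\notin V_0$ is
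\begin{align*}
\load(u)=\tau(u)p(u)+(1-\tau(u))q(u).
\end{align*}

\begin{claim}\label{claim:reduction}
Let $\beta\ge0$. Suppose that for every template $X$ that occurs, the arcs can be chosen so that
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item\label{C:acyclic} no false chain of $\cP_X$ contained in $F$ spans a directed cycle of $H_X$, and
\item\label{C:load} every load is at most $\beta n$.
\end{enumerate}
Then the family under consideration has a universal poset of size at most $2^{(\beta+\eta)n}$.
\end{claim}

\begin{proof}
We first check that $H_X$ is safe for $\cP_X$. If a false chain has a term in $V_0$, then nobody ignores that term. If it has no term in $V_0$ but has one in $J$, then no term ignores the latter. Otherwise the false chain lies in $F$. By \ref{C:acyclic} its terms then induce an acyclic digraph, which has a vertex of in-degree zero. By Proposition~\ref{prop:safe}, the disjoint union of the posets $Q(\cP_X,H_X)$ is universal for the family.

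Now we count the labels with a given name $u$. The second coordinate takes at most $n$ values. By \ref{R:small}, there are at most $3^{\gamma n}$ possibilities for the relations to $V_0$. If $u\in V_0$, the label contains nothing else. If $u\notin V_0$, then by \ref{R:default} there are at most $\sum_{i\le\gamma n}\binom ni2^i$ possibilities for the relations to the non-neighbors of $u$ outside $V_0$.

It remains to count the relations to $N(u)$. From a group $\Gamma$, the label records the elements of $\Gamma\cap J$ if the piece yielding $\Gamma$ has its angle in $I(u)$, and all of $\Gamma$ otherwise. A non-increasing $\{0,1\}$-valued sequence of length $i$ can be chosen in $i+1$ ways, so these cases give at most $1+|\Gamma\cap J|$ and $1+|\Gamma|$ possibilities, respectively. Let $p_\sigma\le q_\sigma\le2K$ be the contributions of one piece of signature $\sigma$ to $p(u)$ and $q(u)$. At least $\tau(u)n_\sigma-1$ of these pieces have their angle in $I(u)$. Hence the logarithm of the number of possibilities is at most
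\begin{align*}
\sum_\sigma\Big(n_\sigma q_\sigma-(\tau(u)n_\sigma-1)(q_\sigma-p_\sigma)\Big)\le\load(u)+O(1).
\end{align*}
Summing over $u$ and $X$ and using~\eqref{eq:gamma}, we find that the disjoint union has at most $n^{O(1)}2^{\beta n+\eta n/2}\le2^{(\beta+\eta)n}$ elements.
\end{proof}

Two observations will help us verify \ref{C:acyclic}. First, every edge of $H[F]$ joins two vertices adjacent in $G$, so $H[F]$ has no directed triangle. Second, we shall often take the open arcs
\begin{equation}\label{eq:forward}
I(u)=\theta(u)+(0,\tau(u)),
\end{equation}
a weighted form of the cyclic splitting that goes back to Moon~\cite{Moon}. With these arcs, two elements $u,v\in F$ with $\tau(u)+\tau(v)\le1$ cannot ignore each other. Indeed, if they did, then the representatives of $\theta(v)-\theta(u)$ and $\theta(u)-\theta(v)$ in $(0,1)$ would have sum $1<\tau(u)+\tau(v)$.

\begin{proof}[Proof of Theorem~\ref{thm:three}]
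The lower bound is~\eqref{eq:lower}. For the upper bound, let $P$ have layers $L_0,L_1,L_2$. Apply Lemma~\ref{lem:structure}, take $k=3$ and $S=A=P\setminus V_0$, and let all pieces be singletons. The function equal to $i$ on $L_i$ is a $3$-potential for $S$. Here $J=\emptyset$ and $F=S$.

Use the arcs~\eqref{eq:forward} with
\begin{align*}
\tau(u)=
\begin{cases}
0 & \text{if }\deg(u)\le n/4,\\
1-\dfrac{n}{4\deg(u)} & \text{otherwise.}
\end{cases}
\end{align*}
Then $\load(u)=(1-\tau(u))\deg(u)\le n/4$. If $u$ and $v$ are adjacent in $G$, their neighborhoods are disjoint, and so
\begin{align*}
\frac{n}{4\deg(u)}+\frac{n}{4\deg(v)}\ge\frac{n}{\deg(u)+\deg(v)}\ge1.
\end{align*}
It follows that $\tau(u)+\tau(v)\le1$. Thus $H[F]$ has no directed cycle of length $2$ or $3$. By Lemma~\ref{lem:short}, a false chain contained in $F$ has at most three terms. Claim~\ref{claim:reduction} now applies with $\beta=1/4$, and $\eta>0$ was arbitrary.
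\end{proof}

In the general case we use the following estimate. If $\log(3/2)\le\alpha\le1$, then
\begin{equation}\label{eq:chord}
\log(1+i)\le1+\alpha(i-1)\qquad\text{for every integer }i\ge0.
\end{equation}
This is clear for $i\le1$, and each later increment of the left-hand side is at most $\log(3/2)$. Note that $\log(3/2)<0.585$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eta=10^{-4}$ and put $c=0.3145$. We shall verify the hypotheses of Claim~\ref{claim:reduction} with $\beta=c+\xi$. This suffices, because $c+\xi+\eta<0.315$.

Given $P\in\cP_n$, apply Lemma~\ref{lem:structure}, and let $\Delta=bn$ be the maximum degree of the grey graph. We choose $k$ and $A$ according to the value of $b$, as described below. Lemma~\ref{lem:duality} then supplies $S$, $s$, $U$ and $\mathcal C$, with
\begin{equation}\label{eq:packing}
|U|+k\sum_{C\in\mathcal C}w(C)\le|S|+\xi n.
\end{equation}
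The pieces are the cycles in $\mathcal C$ and all remaining singletons. Note that the template determines $b$.

\medskip
\noindent\textbf{Case 1:} $b\le0.413$.
\medskip

Take $k=5$ and $A=P\setminus V_0$, so that $F=S$. Divide the circle into three half-open arcs $T_0,T_1,T_2$ of length $1/3$, indexed modulo $3$. For $u\in F$ with $\theta(u)\in T_i$, put $I(u)=T_{i+1}$. Every directed cycle of $H[F]$ has length divisible by $3$. As there is no directed triangle, this length is at least $6$. By Lemma~\ref{lem:short}, a false chain contained in $F$ has at most five terms, so \ref{C:acyclic} holds.

Let $u\notin V_0$. Since $\tau(u)\ge1/3$, we have $\load(u)\le\frac13p(u)+\frac23q(u)$. Consider a group $\Gamma$ of $u$, and write $i=|\Gamma|$ and $j=|\Gamma\cap J|$. Then
\begin{equation}\label{eq:case1}
\frac13\log(1+j)+\frac23\log(1+i)\le\frac35\,i+\frac{5+j}{15}.
\end{equation}
Indeed, $\log(1+i)\le\frac35i+\frac25$ by~\eqref{eq:chord}. So the left-hand side is at most $\frac35i+\frac6{15}$ when $j\ge1$, and at most $\frac25i+\frac4{15}$ when $j=0$. We use~\eqref{eq:case1} for the groups that come from cycles. A group that comes from a singleton in $U\subseteq S$ has $j=0$ and $i\le1$, so it contributes $\frac23i\le\frac35i+\frac1{15}$. Summing over all groups and using~\eqref{eq:packing}, we obtain
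\begin{align*}
\load(u)&\le\frac35\deg(u)+\frac1{15}\Big(|U|+5\sum_{C\in\mathcal C}w(C)+|J|\Big)\\
&\le\Big(\frac35\cdot0.413+\frac{1+\xi}{15}\Big)n\le(c+\xi)n.
\end{align*}

\medskip
\noindent\textbf{Case 2:} $b>0.413$.
\medskip

Let $B$ be the neighborhood of a vertex of maximum degree in $G$. It is an independent set of size $bn$. Take $k=1$ and $A=P\setminus(V_0\cup B)$, so that $|A|\le(1-b)n$ and $F=S\cup B$.

For $u\notin V_0$, let $\sum_\Gamma^A$ denote a sum over those groups of $u$ that come from pieces inside $A$. By~\eqref{eq:packing} there are at most $|S|+\xi n$ such groups, whence
\begin{equation}\label{eq:groupcount}
\sum\nolimits_\Gamma^A\big(1+|\Gamma\cap J|\big)\le|S|+|N(u)\cap J|+\xi n.
\end{equation}
Since $\log i\le0.53\,i$ for every positive integer $i$, this gives
\begin{equation}\label{eq:floor}
p(u)\le0.53(1-b+\xi)n<0.312n<cn.
\end{equation}
In particular, every element of $J$ has load less than $cn$.

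We use the arcs~\eqref{eq:forward}, with lengths
\begin{align*}
\tau(x)=\frac{\Delta-cn}{\Delta-p(x)}\quad\text{for }x\in S,\qquad\qquad
\tau(z)=1-\max_{x\in S\cap N(z)}\tau(x)\quad\text{for }z\in B,
\end{align*}
where the maximum over the empty set is $0$. By~\eqref{eq:floor}, these lengths lie in $[0,1]$. A false chain contained in $F$ has at most one term in $S$, by Lemma~\ref{lem:short}. As $B$ is independent, a directed cycle on its terms would consist of just two adjacent vertices $x\in S$ and $z\in B$. This is impossible because $\tau(x)+\tau(z)\le1$. So \ref{C:acyclic} holds.

For $x\in S$, we have $\load(x)\le\tau(x)p(x)+(1-\tau(x))\Delta=cn$ by~\eqref{eq:pq}. It remains to bound the load of an element $z\in B$. If $z$ has no neighbor in $S$, then $\load(z)=p(z)<cn$. Otherwise, choose $x\in S\cap N(z)$ with $\rho=\tau(x)$ as large as possible, and put $\mu=1-b-p(x)/n$. Then
\begin{align*}
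\load(z)=(1-\rho)p(z)+\rho q(z)\qquad\text{and}\qquad\rho=\frac{b-c}{2b-1+\mu}.
\end{align*}
The set $N(x)\cap J$ has at least $p(x)$ elements. It is disjoint from $N(z)$, since $G$ is triangle-free. Also $N(z)\subseteq A$, since $B$ is independent. Together with~\eqref{eq:groupcount}, these facts give
\begin{equation}\label{eq:budgets}
\sum\nolimits_\Gamma^A\big(1+|\Gamma\cap J|\big)\le(\mu+\xi)n
\qquad\text{and}\qquad
\sum\nolimits_\Gamma^A|\Gamma|=\deg(z)\le\min\{b,\mu\}\,n
\end{equation}
for the groups of $z$. If $\mu\le c$, then $\load(z)\le\deg(z)\le cn$. So we may assume that $c<\mu\le1-b$. Then
\begin{align*}
\rho<\frac{b-c}{2b-1+c}<0.705,
\end{align*}
where the last inequality is equivalent to $0.41b>0.705-1.705c$ and holds for $b>0.413$.

Let $\alpha=0.585$, $\lambda=\max\{\alpha\rho,\,0.17\}$ and $\rho'=\lambda/\alpha$, so that $\rho\le\rho'<0.705$. We claim that all integers $i,j\ge0$ satisfy
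\begin{equation}\label{eq:case2}
(1-\rho')\log(1+j)+\rho'\log(1+i)\le\frac{1-\lambda}2(1+j)+\lambda i.
\end{equation}
If $j=0$, then by~\eqref{eq:chord} the left-hand side is at most $\rho'(1-\alpha)+\lambda i$. Here $\rho'(1-\alpha)\le(1-\lambda)/2$, because $\rho'(2-\alpha)<0.705\cdot1.415<1$. If $j\ge1$, then by~\eqref{eq:chord} the left-hand side is at most
\begin{align*}
1-\lambda+(\alpha-\lambda)(j-1)+\lambda i.
\end{align*}
Here $\alpha-\lambda\le(1-\lambda)/2$, because $\lambda\ge0.17=2\alpha-1$. This proves~\eqref{eq:case2}.

Since $p(z)\le q(z)$, we have $\load(z)\le(1-\rho')p(z)+\rho'q(z)$. Apply~\eqref{eq:case2} to each group, with $i=|\Gamma|$ and $j=|\Gamma\cap J|$, and use~\eqref{eq:budgets}. This gives $\load(z)\le(\Psi+\xi)n$, where
\begin{align*}
\Psi=\frac{1-\lambda}2\,\mu+\lambda\min\{b,\mu\}.
\end{align*}
We finish by showing that $\Psi\le c$.

\medskip
\noindent\textbf{Case 2.1:} $\lambda=0.17$.
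\medskip

Here $\Psi\le0.415(1-b)+0.17b=0.415-0.245b<0.314$.

\medskip
\noindent\textbf{Case 2.2:} $\lambda=\alpha\rho$ and $b\ge1/2$.
\medskip

As $2b-1\ge0$, we have $\rho\mu\le b-c$. Therefore
\begin{align*}
\Psi\le\frac{\mu+\alpha\rho\mu}2\le\frac{1-b+\alpha(b-c)}2\le\frac14+\frac\alpha2\Big(\frac12-c\Big)<0.305.
\end{align*}

\medskip
\noindent\textbf{Case 2.3:} $\lambda=\alpha\rho$ and $b<1/2$.
\medskip

We have $\Psi\le\mu/2+\alpha\rho(b-\mu/2)$. Multiplying by $2b-1+\mu>0$, we see that it suffices to show that
\begin{align*}
\Phi(b,\mu)=\Big(c-\frac\mu2\Big)(2b-1+\mu)-\alpha(b-c)\Big(b-\frac\mu2\Big)
\end{align*}
is non-negative for $0.413\le b\le0.5$ and $c\le\mu\le1-b$. The function $\Phi$ is concave in $\mu$. The quadratics $\Phi(b,c)$ and $\Phi(b,1-b)$ are concave in $b$, with leading coefficients $-\alpha$ and $(1-3\alpha)/2$. So it is enough to check the four corners:
\begin{align*}
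\Phi(0.413,c)&>0.007, & \Phi(0.5,c)&>0.012,\\
\Phi(0.413,0.587)&>0.001, & \Phi(0.5,0.5)&>0.005.
\end{align*}

Thus \ref{C:load} holds with $\beta=c+\xi$ in every case, and the theorem follows from Claim~\ref{claim:reduction}.
\end{proof}

\section{Concluding remarks}

We now know that
\begin{align*}
\frac14\le\liminf_{n\to\infty}\frac{\log f(n)}n\le\limsup_{n\to\infty}\frac{\log f(n)}n\le0.315.
\end{align*}
Whether $f(n)=2^{(1+o(1))n/4}$ remains open. The constant $0.315$ comes from balancing the two cases in the proof of Theorem~\ref{thm:main}, and we have no reason to think that it is best possible.

The loss in our argument first appears at false chains with four terms. Consider a false chain $(x,x',z,z')$ in which both $x$ and $x'$ are joined to both $z$ and $z'$ in the grey graph. If each of these four pairs is recorded by only one of its members, then $H$ may contain a directed $4$-cycle on the four terms, and Proposition~\ref{prop:safe} does not apply. We avoided this by recording some pairs twice and by leaving the elements of $J$ out of the sharing. Lemma~\ref{lem:groups} recovers only part of what this costs. Posets with four layers already give rise to such false chains, which suggests the following next step.

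\begin{quest}
Is there a poset of size $2^{(1+o(1))n/4}$ that contains every $n$-element poset with no chain of five elements?
\end{quest}

\end{document}
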